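\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,physics,graphicx,fullpage,lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\textbf{Mediated Semi-Quantum Key Distribution\\ Beyond the Repeaterless Bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mediated semi-quantum key distribution (MSQKD) lets two classical participants agree on a key through an untrusted third party (TP). The rates of known protocols are at most of order $\eta$, the transmittance between the participants. We show that participants who only reflect, or measure and resend in a fixed basis, can reach the order $\sqrt{\eta}$. This exceeds the capacity of a direct link between fully quantum parties, and no protocol with one middle station has a better order. We then remove the participants' light sources. With only a switchable mirror and a threshold detector each, they reach $\sqrt{\eta}/\ln(1/\eta)$, up to a small constant factor, at any positive interference visibility and with no restriction on the photon number of TP's signals. Finally, on lossless qubit channels, a TP limited to the $X$ basis suffices for the BB84 key rate and an asymptotic qubit efficiency of one, without Hadamard operations. All three protocols are proved composably secure against coherent attacks for finitely many rounds.
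\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} Semi-quantum key distribution, Untrusted third party, Repeaterless bound, Coherent attacks, Qubit efficiency.}

\section{Introduction}\label{sec1}

Quantum key distribution (QKD) \cite{BB84} normally asks its users to prepare or measure states in incompatible bases. Boyer et al.\ \cite{Boyer} showed in 2007 that one user can instead be \emph{classical}. Such a user either reflects a signal, or measures it in a fixed basis $Z$ and resends the result. A survey of the resulting field is given in \cite{Survey}.

In 2015, Krawec \cite{Krawec} showed that both users can be classical if an untrusted third party (TP) prepares and measures Bell states for them. Later MSQKD protocols reduced the hardware or raised the performance. Lin et al.\ \cite{Lin} removed the Bell source, and Tsai and Yang \cite{Tsai} removed the Bell measurement by allowing Hadamard operations. In the protocol of Chen et al.\ \cite{Chen}, one qubit travels around a ring, and TP prepares $\ket{+}$ and measures in the $X$ basis. Guskind and Krawec \cite{GK} obtained an asymptotic efficiency of one bit per Bell pair, and Ye et al.\ \cite{Ye} analyzed a ring with Bell states. Massa et al.\ \cite{Massa} demonstrated a protocol whose users only detect or reflect. Their finite-key proof covers collective attacks with at most two photons per round.

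Our starting point is the 2024 protocol of Younes, Zebboudj and Gharbi \cite{YZG}. It uses the same TP as \cite{Chen}, gives the participants Hadamard operations, and has qubit efficiency $1/8$. Its analysis shows that certain attacks are detectable on channels without noise or loss, and it provides no key rate for imperfect channels.

Loss limits all of these protocols in the same way. Each key bit requires single photons to survive a total path at least as long as the distance between the users, so the rate is $O(\eta)$. This is also the order of the repeaterless bound, $-\log_2(1-\eta)$ bits per use of a direct link \cite{PLOB}. Twin-field QKD \cite{TF,CAL} reaches $\sqrt\eta$ with an untrusted middle station, but its users set the phase and amplitude of light. This remains so when the laser is placed at the station \cite{Zhong}. To our knowledge, no protocol with classical users has been shown to exceed the repeaterless bound.

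We give three protocols. In each of them TP prepares one fixed unentangled signal and performs one fixed measurement.
\begin{itemize}
\item \textbf{Protocol I} uses the TP and the qubit ring of \cite{YZG}, without Hadamard operations. It yields $1-h(e_Z)-h(e_X)$ secret bits per qubit, where $h$ is the binary entropy and $e_Z,e_X$ are the bit and phase error rates (Theorem~\ref{thm1}).
\item \textbf{Protocol II} applies the same classical operations to an optical mode. It yields at least $\sqrt\eta/300$ bits per pulse under a stated noise model. This order is optimal, and the rate exceeds the repeaterless bound from $60$\,dB of loss onward (Theorem~\ref{thm2}).
\item \textbf{Protocol III} lets the participants only detect or reflect. It yields $\Omega(\sqrt\eta/\ln(1/\eta))$ bits per pulse and is secure against signals of any dimension (Theorem~\ref{thm3}).
\end{itemize}

Several ingredients come from earlier work. Protocol I is the ring of \cite{Chen} with biased choices \cite{LCA}, and its proof uses an identity between mismatched statistics that appears in \cite{GK} for Bell states. Protocols II and III use the single-photon interference of twin-field QKD, and the estimate for Protocol II is modeled on \cite{CAL}. The participants of Protocol III are those of \cite{Massa}. On--off encoding was also used in \cite{WHY}, and Hadamard interferometers in \cite{Guha}. Long blocks are known to improve the loss scaling of differential-phase-shift QKD \cite{MT}. Viewing the adversary's state as a polynomial follows the polynomial method \cite{Beals}. The main new step is a cut-off on detector clicks that bounds this polynomial at complex arguments for every attack.

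Section~\ref{sec2} describes the protocols. Section~\ref{sec3} proves their security and derives their rates. Section~\ref{sec4} compares them with earlier protocols and with capacity bounds, and Section~\ref{sec5} concludes.

\section{The proposed protocols}\label{sec2}

Alice and Bob have private laboratories, private randomness and an authenticated classical channel. Each protocol has $N$ rounds. A round ends with a message from TP, which Alice forwards to Bob, and only then does the next round begin. A participant handles signals in \emph{slots} at fixed times, and each slot accepts one input and returns one output. A small parameter $q>0$ sets the frequency of tests. Everything disclosed about round $i$, including TP's message, forms its \emph{record} $z_i$.

\subsection{Protocol I: single qubits}

The signals are qubits. The operation \textbf{R} forwards a signal unchanged. The operation \textbf{M} measures it with the projectors $M_a=\ketbra{a}$ and forwards the state found.

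\medskip\noindent\textbf{Step 1:} TP sends $\ket{+}$ to Alice.

\medskip\noindent\textbf{Step 2:} Alice applies \textbf{R} with probability $q$ and \textbf{M} with probability $p=1-q$, and passes the qubit to Bob. Bob does the same independently and passes it to TP.

\medskip\noindent\textbf{Step 3:} TP measures in the $X$ basis and announces $c=0$ for $\ket+$ or $c=1$ for $\ket-$.

\medskip\noindent\textbf{Step 4:} The participants disclose their operations. If both chose \textbf{M}, the round is a \emph{key round}, and their outcomes $a,b$ are their raw bits.

\subsection{Protocol II: measuring and resending light}

Each signal is one optical mode, and $Z$ is the photon-number basis. Thus $M_a=\ketbra{a}$ with $a=0,1,2,\dots$

\medskip\noindent\textbf{Step 1:} TP sends each participant a laser pulse that arrives as the coherent state of amplitude $\sqrt\mu$.

\medskip\noindent\textbf{Step 2:} Each participant independently chooses \textbf{R} with probability $q$, an \emph{open} \textbf{M} with probability $q$, or a \emph{secret} \textbf{M} with probability $p=1-2q$. The pulse then returns to TP.

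\medskip\noindent\textbf{Step 3:} TP combines the two pulses on a balanced beam splitter. He announces whether a detector at the destructive port clicks.

\medskip\noindent\textbf{Step 4:} The participants disclose their choices and all open outcomes. For a secret outcome they disclose only whether it is at most $1$. A key round is one with a click and two secret outcomes $a,b\le1$. The raw bits are $a$ and $1-b$.

\subsection{Protocol III: detecting or reflecting light}

A slot may now contain any state of any number of optical modes. Let $\Pi_0$ project onto its vacuum, and put $\Pi_1=I-\Pi_0$. A participant either reflects the slot, or absorbs it in a threshold detector and returns vacuum. The only assumption on the detector is that its click operator $\Lambda$ satisfies
\begin{equation}\label{det}
\eta_d\,\Pi_1\le\Lambda\le I
\end{equation}
for a known $\eta_d\in(0,1]$.

The parameters are two powers of two, $m\ge4$ and $L$, two positive integers $w$ and $D$, and an angle $0<\Delta\le1/(2D)$. Put $k=mL$, and let $\mathcal T$ be the set of the $4k+2D$ multiples of $2\pi/(4k+2D)$ modulo $2\pi$. The indices $j$ and $c$ range over the strings of $\log_2m$ bits, and $\chi_c(j)=(-1)^{c\cdot j}$.

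\medskip\noindent\textbf{Step 1:} TP sends each participant $k$ laser pulses, one per slot, each arriving with amplitude $\sqrt\mu$. The slots form $m$ groups of $L$, and $j$ labels the groups.

\medskip\noindent\textbf{Step 2:} Each participant draws $m$ independent uniform signs $\alpha_c$ and sets $\theta_c=\alpha_c\Delta$. With probability $q=1-p$, the participant enters \emph{test mode}: he or she picks a uniform index $c^*$ and a uniform $t\in\mathcal T$, and resets $\theta_{c^*}=t$. In either mode, the participant computes
\begin{equation}
\varphi_j=\sum_c\chi_c(j)\,\theta_c .
\end{equation}

\noindent\textbf{Step 3:} For each slot of group $j$, the participant independently chooses one of three actions:
\begin{itemize}
\item reflect, with probability $(1+\sin\varphi_j)/4$;
\item detect and ignore the result, with probability $(1-\sin\varphi_j)/4$;
\item detect and count a click if there is one, with probability $1/2$.
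\end{itemize}
Once $w$ clicks have been counted in a round, the participant absorbs all its remaining slots. We call this the \emph{cut-off}. The actions and clicks are never disclosed.

\medskip\noindent\textbf{Step 4:} Let $\hat a_{jl}$ and $\hat b_{jl}$ be the modes returning from Alice and Bob. TP's interferometer feeds one threshold detector with each of the $2(m-1)$ orthogonal modes
\begin{equation}\label{modes}
\frac1{\sqrt{2k}}\sum_{j}\sum_{l=1}^{L}\chi_c(j)\,(\hat a_{jl}+\sigma\hat b_{jl}),\qquad \sigma=\pm1,\quad c\ne0 .
\end{equation}
He announces $(\sigma,c)$ if that detector alone clicks, and announces failure otherwise.

\medskip\noindent\textbf{Step 5:} The participants disclose whether they were in test mode and, if so, their values of $c^*$ and $t$. If neither was in test mode and TP announced $(\sigma,c)$, the round is a key round. The raw bits are Alice's $\alpha_c$ and $\sigma$ times Bob's $\alpha_c$.

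\medskip
If the position of a photon among the $2k$ slots is written as $\log_2(2k)$ qubits, TP emits every photon in $\ket{+\cdots+}$, and the modes \eqref{modes} are $X$-basis states. His role is therefore the optical counterpart of the one in \cite{Chen,YZG}.

\subsection{Classical post-processing}\label{post}

Section~\ref{sec3} assigns to each protocol a \emph{score} $f$. This is a real function of the record, with values in an interval of finite length $b_f$. The participants fix in advance a raw length $n$, a threshold $e\le1/2$, a syndrome length $\mathrm{leak}$, and $\epsilon\in(0,1)$. They abort unless there are at least $n$ key rounds and
\begin{equation}\label{accept}
\sum_{i=1}^Nf(z_i)+(1+b_f)\sqrt{\tfrac N2\ln\tfrac1\epsilon}\;\le\; ne .
\end{equation}
They keep the first $n$ raw bits. Alice sends a syndrome and a two-universal hash of $\lceil\log_2(1/\epsilon)\rceil$ bits. Bob corrects his string, and they abort if its hash differs. Finally, they apply two-universal hashing to obtain a key of length
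\begin{equation}\label{length}
\ell=\big\lfloor n(1-h(e))-\mathrm{leak}-3\log_2(1/\epsilon)\big\rfloor .
\end{equation}

\section{Security analysis}\label{sec3}

TP controls all quantum channels, so outside eavesdroppers need no separate treatment. He has an unlimited quantum memory, may entangle different rounds, and may adapt each signal to all earlier outputs. We first reduce such coherent attacks to an inequality for one round. We then prove that inequality for each protocol. Models of the honest channel are used only to evaluate rates.

\subsection{Coherent attacks}\label{general}

For each protocol we will give a \emph{coherent description}. In it, a key round leaves one qubit in each laboratory, and measuring these qubits in $Z$ reproduces the real protocol. Suppose that $X\otimes X$ is measured on them instead. One of its two outcomes, specified by the record, is called a \emph{phase error}.

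After purification, an attack on one round consists of an initial state, isometries applied between and after the slots, and a projective measurement that gives the message. Simultaneous slots may be placed in any order. We call $f$ \emph{valid} if every such attack satisfies
\begin{equation}\label{valid}
\Pr[\text{key round with a phase error}]\le\E f .
\end{equation}
To obtain a valid score, it suffices to bound the left side by a fixed affine combination of finitely many probabilities of recorded events, each conditioned on disclosed choices of the participants. Each such probability is the mean of an indicator divided by the known probability of those choices. Substituting these scaled indicators defines a bounded $f$.

The next lemma is the standard phase-error argument \cite{Koashi,Boileau,BF}. We use the leftover hash lemma \cite{Renner} in the following form. Suppose that a subnormalized classical--quantum state satisfies $\rho_{ZE}\le2^{-H}I_Z\otimes\omega_E$ with $\Tr\omega_E\le1$. Then two-universal hashing of $Z$ to $\ell$ bits gives a state within trace distance $\frac12 2^{-(H-\ell)/2}$ of one in which the output is uniform and independent of $E$ and the seed.

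\begin{lemma}\label{lem1}
If $f$ is valid, the key of Section~\ref{post} is $\epsilon$-correct and $(2\sqrt\epsilon+\epsilon)$-secret against every attack.
\end{lemma}

\begin{proof}
Correctness follows from the hash comparison. For secrecy, suppose first that $X\otimes X$ is measured after each key round, and let $x_i$ indicate a phase error in round $i$. Conditioned on all earlier records and outcomes, TP's memory is in some state, and round $i$ is a one-round attack. Hence $x_i-f(z_i)$ has nonpositive conditional mean, and it lies in an interval of length $1+b_f$. By the Azuma--Hoeffding inequality, the probability that \eqref{accept} holds while $\sum_ix_i>ne$ is at most $\epsilon$. Later rounds do not touch the key qubits, so the same is true if these measurements are postponed to the end.

Let $\rho$ be the unmeasured, subnormalized state on the event that there are at least $n$ key rounds and \eqref{accept} holds. Let $\Pi$ project onto at most $ne$ phase errors in the $n$ retained pairs. Then $\Tr[(I-\Pi)\rho]\le\epsilon$, so $\rho$ and $\Pi\rho\Pi$ are within trace distance $\sqrt\epsilon$ by the gentle measurement lemma.

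Fix the records. A purification of $\Pi\rho\Pi$ is a sum $\ket\psi=\sum_x\ket{\psi_x}$ of at most $2^{nh(e)}$ orthogonal vectors, one for each error pattern. By Cauchy--Schwarz,
\[
\ketbra\psi\le2^{nh(e)}\sum_x\ketbra{\psi_x}.
\]
Each $\ket{\psi_x}$ is invariant up to sign under $X\otimes X$ on every retained pair. In that state, Alice's string $Z$ is therefore uniform and independent of TP's system. Summing over the records gives
\[
(\Pi\rho\Pi)_{ZE}\le2^{-n(1-h(e))}I_Z\otimes\omega_E,\qquad\Tr\omega_E\le1,
\]
where $E$ contains TP's system and the records. The syndrome and the hash lower the exponent by at most their total length. Restricting to agreeing hashes preserves the operator inequality. By \eqref{length}, privacy amplification then has error at most $\epsilon$. Returning from $\Pi\rho\Pi$ to $\rho$ in both the real and the ideal state adds $2\sqrt\epsilon$.
\end{proof}

Suppose now that honest rounds are independent and identically distributed. Let key rounds occur with probability at least $G$ and have bit error rate at most $e_Z<1/2$, and let $\E f\le Ge_X$ with $e_X<1/2$. If $b_f=o(\sqrt N)$, we can take $n=GN-o(N)$, $e=e_X+o(1)$ and $\mathrm{leak}=nh(e_Z)+o(N)$ with vanishing abort probability. The asymptotic key rate per round is then
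\begin{equation}\label{rate}
G\,[\,1-h(e_Z)-h(e_X)\,].
\end{equation}

\subsection{Attacks on Protocol I}

\begin{theorem}\label{thm1}
Protocol I has a valid score. Suppose that the honest links are independent Pauli channels. Let $e_Z<1/2$ be the bit-flip probability from Alice to Bob, and let $e_X<1/2$ be the probability of $c=1$ when both reflect. With $q=N^{-1/6}$, the asymptotic rate is $1-h(e_Z)-h(e_X)$ secret bits per qubit prepared by TP, whenever this is positive.
\end{theorem}

\begin{proof}
Let $v^c(K_A,K_B)$ be TP's final unnormalized vector when the participants apply the operators $K_A,K_B$ and the message is $c$. It is bilinear in $K_A$ and $K_B$. Put $v^c_{ab}=v^c(M_a,M_b)$. In the coherent description, \textbf{M} is the isometry $\sum_a\ket a\otimes M_a$. A key round with message $c$ thus leaves the state $\sum_{a,b}\ket{a,b}\otimes v^c_{ab}$. We define a phase error as $X\otimes X\ne(-1)^c$.

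Let $P_{RM}(c)$ be the probability of $c$ when Alice chooses \textbf{R} and Bob chooses \textbf{M}, and similarly for the other choices. Since $I=M_0+M_1$, the probability $P_{RR}(c)$ is the sum of $\langle v^c_{ab},v^c_{a'b'}\rangle$ over all indices. Restricting the sum to $a=a'$ gives $P_{MR}(c)$, restricting it to $b=b'$ gives $P_{RM}(c)$, and imposing both gives $P_{MM}(c)$. Therefore
\[
\sum_{a\ne a',\,b\ne b'}\langle v^c_{ab},v^c_{a'b'}\rangle=P_{RR}(c)-P_{MR}(c)-P_{RM}(c)+P_{MM}(c).
\]
The left side is the unnormalized expectation of $X\otimes X$. Writing $B=P(0)-P(1)$ for each pair of choices, we get
\begin{equation}\label{ph1}
\Pr[\text{key round with a phase error}]=\frac{p^2}2\,\big(1-B_{RR}+B_{MR}+B_{RM}-B_{MM}\big).
\end{equation}
This defines a valid score with $b_f=O(q^{-2})=o(\sqrt N)$.

On Pauli channels, a measurement by either participant makes $c$ uniform. Hence $B_{MR}=B_{RM}=B_{MM}=0$, while $B_{RR}=1-2e_X$. Thus $\E f=p^2e_X$, and \eqref{rate} applies with $G=p^2\to1$.
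\end{proof}

\subsection{Attacks on Protocol II}\label{secII}

We evaluate both optical protocols in the following honest model. The path from each participant to TP's detectors has transmittance $\tau$. For a TP at the midpoint with lossless devices, $\tau=\sqrt\eta$, and fixed device losses only multiply $\tau$ by a constant. TP compensates the outward loss by sending brighter pulses. In each round the two arms acquire an independent relative phase $\xi$, with visibility $V=\E\cos\xi$. Each threshold detector has independent dark counts with probability at most $d$ per use.

\begin{theorem}\label{thm2}
Let $\mu=q=1/50$. For every $\tau\in(0,1]$, Protocol II has a valid score whose asymptotic rate is at least $\tau/300$ bits per round whenever $V\ge0.99$ and $d\le10^{-5}\tau$.
\end{theorem}

\begin{proof}
Define $v(K_A,K_B)$, $v_{ab}$ and the coherent description as in Theorem~\ref{thm1}, for the message ``click''. Define a phase error as $X\otimes X=+1$. Then
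\begin{equation}\label{ph2}
\Pr[\text{key round with a phase error}]=\frac{p^2}{2}\Big(\norm{v_{01}+v_{10}}^2+\norm{v_{00}+v_{11}}^2\Big).
\end{equation}
Fix $n_0\ge2$. Let $M_\ge=\sum_{a\ge n_0}M_a$ and $\mathcal C=\{(a,b):a,b<n_0,\ a+b\ne1\}$. Bilinearity gives
\begin{equation}\label{split}
v_{01}+v_{10}=v(I,I)-\sum_{(a,b)\in\mathcal C}v_{ab}-\Big[v(M_\ge,I)+\sum_{a<n_0}v(M_a,M_\ge)\Big].
\end{equation}
The following quantities are given by the records:
\begin{align*}
Y_R&=\Pr[\text{click}\mid\text{both reflect}]=\norm{v(I,I)}^2,\\
Y_{ab}&=\Pr[a,b,\text{click}\mid\text{both measure openly}]=\norm{v_{ab}}^2,\\
Y_\infty&=(n_0+1)\Pr[\max(a,b)\ge n_0\mid\text{both measure openly}].
\end{align*}
By symmetry we may assume that Alice's slot comes first, so her outcome distribution does not depend on Bob's operation. Then $\norm{v(M_\ge,I)}^2\le\Pr[a\ge n_0]$ and $\norm{v(M_a,M_\ge)}^2\le\Pr[\text{Alice finds }a,\ b\ge n_0]$, where both participants measure. By Cauchy--Schwarz, the bracket in \eqref{split} has squared norm at most $Y_\infty$.

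Let $i$ range over $\mathcal C\cup\{R,\infty\}$. We have shown that $\norm{v_{01}+v_{10}}\le\sum_i\sqrt{Y_i}$. For any fixed constants $\lambda_i>0$, another use of Cauchy--Schwarz bounds \eqref{ph2} by
\begin{equation}\label{score2}
p^2\Big[\frac12\Big(\sum_i\lambda_i\Big)\sum_i\frac{Y_i}{\lambda_i}+Y_{00}+Y_{11}\Big].
\end{equation}
This is linear in the $Y_i$, so it defines a valid score.

We now evaluate it in the honest model. A click probability is at most the mean photon number plus $d$, so
\[
Y_R\le\tau\mu(1-V)+d,\qquad Y_{ab}\le e^{-2\mu}\frac{\mu^{a+b}}{a!\,b!}\Big(\frac{(a+b)\tau}2+d\Big).
\]
Also $Y_{01}+Y_{10}\ge G_0:=\tau\mu e^{-2\mu}>0.0192\,\tau$. Choose $n_0$ so large that the honest $Y_\infty$ is at most $10^{-6}G_0$. Let each $\lambda_i$ be the square root of the corresponding upper bound, taken at $V=0.99$ and $d=10^{-5}\tau$. In units of $\sqrt{G_0}$, we have $\lambda_R<0.105$, $\lambda_{00}<0.023$ and $\lambda_\infty=0.001$. Applying Cauchy--Schwarz to the terms with $a+b=r$ gives, in the same units,
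\[
\sum_{a+b\ge2}\lambda_{ab}\le1.00001\sum_{r\ge2}\sqrt{\frac{r(r+1)(2\mu)^{r-1}}{r!}}<0.412 .
\]
(The series begins $0.34641+0.05657+0.00730+0.00080$, and each later term is less than a tenth of the one before.) Moreover, $Y_{00}+Y_{11}<0.021\,G_0$. Thus \eqref{rate} applies with
\[
G=p^2G_0,\qquad e_Z=0.021,\qquad e_X=0.168>\tfrac12(0.541)^2+0.021 .
\]
Since $h(0.021)<0.148$ and $h(0.168)<0.654$, the rate exceeds $0.96^2\cdot0.0192\cdot0.198\,\tau>\tau/300$.
\end{proof}

\subsection{Attacks on Protocol III}

The previous proof relies on resending photon-number states, which lets the participants observe how TP treats multiphoton signals. Participants without a source cannot do this. The next theorem shows that the cost is at most a logarithmic factor in the order of the rate.

\begin{theorem}\label{thm3}
Protocol III has a valid score for every choice of its parameters. Moreover, for every $V>0$ and $\eta_d>0$ there are constants $C,C',\tau_0>0$ with the following property. For each $\tau<\tau_0$, the parameters can be chosen so that, in the honest model with $d\le C'\tau/\ln(1/\tau)$, the asymptotic rate per round divided by $k$ is at least
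\[
C\,\frac{\tau}{\ln(1/\tau)} .
\]
\end{theorem}

The proof has four parts. We write the global state as a polynomial in the angles and bound its growth at complex angles. We then deduce a valid score and evaluate it on the honest channel.

\subsubsection{The coherent description}

Give each slot a memory inside the laboratory, initially in the vacuum state. Reflection and absorption are the isometries
\[
K_R\ket\psi=\ket\psi_{\rm out}\ket{\rm vac}_{\rm mem},\qquad K_D\ket\psi=\ket{\rm vac}_{\rm out}\ket\psi_{\rm mem}.
\]
They satisfy $K_R^\dagger K_D=\Pi_0$. The operators $K_\pm=(K_R\pm K_D)/2$ therefore obey
\begin{equation}\label{Kpm}
K_+^\dagger K_+=\Pi_0+\tfrac12\Pi_1,\qquad K_-^\dagger K_-=\tfrac12\Pi_1,\qquad K_+^\dagger K_-=0 .
\end{equation}
While the counter is below $w$, we describe a slot with angle $\varphi$ by
\begin{equation}\label{W}
W_\varphi=\frac1{\sqrt2}\Big[\ket0\otimes(K_++\sin\varphi\,K_-)+\ket1\otimes\cos\varphi\,K_-+\ket2\otimes K_D\sqrt{I-\Lambda}+\ket3\otimes K_D\sqrt\Lambda\Big].
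\end{equation}
The first factor is a fresh label register kept in the laboratory, and the counter increases on label $3$. When the counter equals $w$, the slot acts as $\ket4\otimes K_D$.

For real $\varphi$, expanding the terms with labels $0$ and $1$ shows that together they implement
\[
\rho\mapsto\frac{1+\sin\varphi}4K_R\rho K_R^\dagger+\frac{1-\sin\varphi}4K_D\rho K_D^\dagger .
\]
Labels $2$ and $3$ implement the counted detection. Hence \eqref{W} reproduces Step 3 exactly once the private registers are traced out. Each sign $\alpha_c$ is stored as the $Z$ value of a qubit prepared in $\ket+$, and these qubits control the angles. The key qubits are the two with the announced index $c$. We define a phase error as $X\otimes X=+1$ on them. Bob's multiplication by $\sigma$ does not affect this observable.

Fix a one-round attack and a message $(\sigma,c)$. Omit the two qubits of index $c$, and set $\theta_c=t$ for Alice and $\theta_c=t'$ for Bob. Let $\Psi(t,t')$ be the final vector of TP and both laboratories, projected onto this message. For real angles, put
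\[
P(t,t')=\norm{\Psi(t,t')}^2 .
\]
For $t,t'\in\mathcal T$, this is the probability of the message given that both participants test the index $c$ with these angles.

Let $F_\pm(t)=\Psi(t,\pm t)$. By \eqref{W}, each of the $2k$ slots has degree at most one in $e^{it}$ and $e^{-it}$. Thus $F_\pm$ are vector-valued trigonometric polynomials of degree at most $2k$. If neither participant tests, the state is $\frac12\sum_{\alpha,\alpha'=\pm1}\ket{\alpha,\alpha'}\otimes\Psi(\alpha\Delta,\alpha'\Delta)$. The probability of this message together with a phase error is then
\begin{equation}\label{ph3}
P_{\rm ph}=\frac18\sum_\pm\norm{F_\pm(\Delta)+F_\pm(-\Delta)}^2 .
\end{equation}

\subsubsection{The effect of the cut-off}

Define $y>0$ by $\sinh^2y=\eta_d/2$.

\begin{lemma}\label{lem2}
For every attack and every complex $t$ with $|\mathrm{Im}\,t|\le y$, we have $\norm{F_\pm(t)}\le2^w$.
\end{lemma}

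\begin{proof}
Every angle $\varphi$ has imaginary part $\pm y'$, where $y'=\mathrm{Im}\,t$. Hence $|\sin\varphi|^2+|\cos\varphi|^2=\cosh2y'$. Let $\Omega$ be the operator on the label register that multiplies $\ket3$ by $1/2$ and fixes the other labels. From \eqref{Kpm} and \eqref{det},
\begin{align*}
W_\varphi^\dagger\,\Omega\,W_\varphi
&=\tfrac12\Big(\Pi_0+\tfrac{1+\cosh2y'}2\,\Pi_1\Big)+\tfrac12\Big(I-\tfrac12\Lambda\Big)\\
&=I+\tfrac12\Big(\sinh^2y'\;\Pi_1-\tfrac12\Lambda\Big)\le I .
\end{align*}
Let $\hat n_A,\hat n_B$ be the two counters. For the unnormalized global vector $\ket\psi$ at any stage of the round, consider
\[
\bra\psi2^{-\hat n_A-\hat n_B}\ket\psi .
\]
This quantity starts at $1$. TP's isometries preserve it, and his final projection cannot increase it, because they do not act on the counters.

Consider a slot. The sign qubits act only as controls, and the new counter value together with the label determines the old counter value. Components with different signs or different old counter values therefore contribute separately. If the counter is below $w$, the contribution does not increase, by the inequality above. If it equals $w$, the contribution is unchanged.

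The final value is thus at most $1$. Both counters are at most $w$, so $\norm{F_\pm(t)}^2\le4^w$.
\end{proof}

The lemma involves no observed statistics. It holds however bright TP's signals are and however he adapts them from slot to slot.

\subsubsection{The phase error}

We use the normalized Fej\'er kernel
\begin{equation}\label{fejer}
J(t)=\sum_{|l|<D}\frac{D-|l|}{D^2}\,e^{ilt}=\frac{\sin^2(Dt/2)}{D^2\sin^2(t/2)} ,
\end{equation}
and write $\langle\cdot\rangle$ for the average over $t\in\mathcal T$.

\begin{lemma}\label{lem3}
Let $\delta=8\cdot2^we^{-Dy}/y$. For every attack and every message $(\sigma,c)$,
\begin{equation}\label{score3}
P_{\rm ph}\le4P(0,0)+7\Delta^4D^5\,\big\langle J(t)^2\,[P(t,t)+P(t,-t)]\big\rangle+\delta^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $F(t)=\sum_rF_re^{irt}$ be either of $F_\pm$. Computing $F_r$ by integration along $\mathrm{Im}\,t=-y\operatorname{sgn}r$ and using Lemma~\ref{lem2} gives $\norm{F_r}\le2^we^{-|r|y}$.

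Put $\Phi=JF=\sum_r\Phi_re^{irt}$. The coefficients of $J$ are nonnegative and sum to one. Hence
\[
\norm{\Phi_r}\le2^we^{-(|r|-D+1)y}\qquad\text{for }|r|\ge D .
\]
The degree of $\Phi$ is less than $2k+D$, so Parseval's identity is exact on $\mathcal T$:
\[
\sum_r\norm{\Phi_r}^2=\big\langle J^2\norm F^2\big\rangle .
\]
Since $J$ is even and $J(0)=1$,
\[
J(\Delta)\,[F(\Delta)+F(-\Delta)]=2F(0)-\sum_r4\sin^2(r\Delta/2)\,\Phi_r .
\]
We split the sum at $|r|=2D$. For the low frequencies, we use $4\sin^2(r\Delta/2)\le r^2\Delta^2$ and $\sum_{|r|<2D}r^4\le13D^5$. By Cauchy--Schwarz, their sum has squared norm at most $13\Delta^4D^5\langle J^2\norm F^2\rangle$. The sum over $|r|\ge2D$ has norm at most
\[
8\cdot2^w\sum_{r\ge D+1}e^{-ry}=\frac{8\cdot2^we^{-Dy}}{e^y-1}\le\delta .
\]
Finally, $D\Delta\le1/2$ gives $J(\Delta)\ge\cos(D\Delta)\ge7/8$, so $J(\Delta)^2\ge3/4$. The squared norm of a sum of three vectors is at most three times the sum of their squared norms. Therefore
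\[
\norm{F(\Delta)+F(-\Delta)}^2\le4\Big(4\norm{F(0)}^2+13\Delta^4D^5\big\langle J^2\norm F^2\big\rangle+\delta^2\Big).
\]
Substituting this into \eqref{ph3} proves \eqref{score3}.
\end{proof}

The right side of \eqref{score3} is affine in finitely many test probabilities. Summing it over the messages and multiplying by $p^2$ gives a valid score. This proves the first claim of Theorem~\ref{thm3}.

\subsubsection{The key rate}

Fix any $q\in(0,1)$. Choose $0<\zeta\le1/200$ so small that
\begin{equation}\label{zeta}
e_Z:=\frac{1-V}2+4\zeta<\frac12\qquad\text{and}\qquad r_0:=1-h(e_Z)-h(70\zeta)>0 .
\end{equation}
This is possible for every $V>0$. Let $L$ be the least power of two with $L\ge8/\zeta^2$. Set
\[
w=\lceil\ln(1/\tau)\rceil,\qquad D=\lceil2w/y\rceil,\qquad\Delta=\sqrt\zeta/D .
\]
Let $m$ be the largest power of two with $m\le D^2$, and put $\mu=w/(3k)$. We abbreviate
\[
\gamma=m\Delta^2\in(\zeta/2,\zeta],\qquad s=\frac{\tau\mu k}{16}=\frac{\tau w}{48},\qquad u=s\Delta^2 .
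\]
Since $y<1$, we have $D\le3w/y$, and so
\begin{equation}\label{u}
u\ge\frac{\zeta y^2}{432}\cdot\frac\tau w .
\end{equation}
Choose $C'$ so that the hypothesis on $d$ implies $d\le\zeta u/2$. All limits below are for $\tau\to0$ with $\zeta$, $y$ and $L$ fixed. In this limit $s\to0$, $md\to0$ and $d/\mu\to0$. Also $\delta\le8\tau/y$, so $\delta^2=o(u)$.

\medskip\noindent\textbf{The reflected amplitude.} Ignore the cut-off for now. Fix $c\ne0$ and condition on $\theta_c=t$. Let $U$ be the sum of $\chi_c(j)$ over the slots that one participant reflects. Because $\sum_j\chi_c(j)=0$ and the other angles are independent and symmetric,
\begin{equation}\label{mean}
\E U=\frac k4\,\kappa\sin t,\qquad\kappa=\cos^{m-1}\Delta .
\end{equation}
Given all the angles, the slots are independent and $U$ has variance at most $k/4$. Hence
\[
\E U^2\le\frac k4+\frac{L^2}{16}S(t),\qquad S(t)=\E\Big(\sum_j\chi_c(j)\sin\varphi_j\Big)^2 .
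\]
To compute $S$, put $g=\cos2\Delta$ and use $2\sin\varphi_j\sin\varphi_{j'}=\cos(\varphi_j-\varphi_{j'})-\cos(\varphi_j+\varphi_{j'})$. A diagonal term of $S$ equals $(1-g^{m-1}\cos2t)/2$. For $j\ne j'$, half of the $m$ angles occur in $\varphi_j-\varphi_{j'}$ and the other half in $\varphi_j+\varphi_{j'}$, each with coefficient $\pm2$. The angle $t$ occurs in the sum exactly when $\chi_c(j)=\chi_c(j')$. In both cases,
\[
\chi_c(j)\chi_c(j')\,\E[\sin\varphi_j\sin\varphi_{j'}]=\tfrac12\,g^{m/2-1}(g-\cos2t).
\]
It follows that $S(t)\le S(0)+m^2\sin^2t$. Applying $1-g^r\le r(1-g)$ twice, and then $1-g\le2\Delta^2$, we find
\begin{align*}
S(0)&=\tfrac m2\big[1-g^{m-1}-(m-1)(1-g)g^{m/2-1}\big]\\
&\le\tfrac{m^2}2(1-g)(1-g^{m/2-1})\le\tfrac{m^3}4(1-g)^2\le m^2\gamma\Delta^2 .
\end{align*}
Since $\gamma\le\zeta$ and $4/k=4\Delta^2/(L\gamma)\le\zeta\Delta^2$, we conclude that
\begin{equation}\label{second}
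\kappa^2\sin^2t\le\frac{16}{k^2}\,\E U^2\le\sin^2t+2\zeta\Delta^2 .
\end{equation}

\noindent\textbf{TP's announcements.} Given the participants' actions and $\xi$, the modes \eqref{modes} hold independent coherent states. The mode $(\sigma,c)$ has mean photon number
\[
\nu=\frac{\tau\mu}{2k}\,\big|U_A+\sigma e^{i\xi}U_B\big|^2 .
\]
The total over all modes is at most $2k\tau\mu=32s$. Using $1-e^{-\nu}\ge\nu e^{-\nu}$, the probability of announcing $(\sigma,c)$ lies between $\nu(1-32s-2md)$ and $\nu+d$. Without the cut-off, \eqref{mean} and \eqref{second} give, at the angles $(t,\pm t)$,
\begin{equation}\label{nu}
s\kappa^2(1\pm\sigma V)\sin^2t\;\le\;\E\nu\;\le\; s(1\pm\sigma V\kappa^2)\sin^2t+2\zeta u .
\end{equation}

We now restore the cut-off. Each slot produces a counted click independently with probability at most $(\mu+d)/2\le\mu$. By Markov's inequality applied to $2^{\text{count}}$, a given counter reaches $w$ with probability at most $2^{-w}e^{k\mu}\le2^{-w/2}$. Runs with and without the cut-off can be coupled to agree unless this happens. Thus $\E\nu$ changes by at most $64s\,2^{-w/2}$. This is $o(u)$ uniformly in $t$, because $\Delta^{-2}=O(w^2)$. For small $\tau$ we therefore have
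\begin{equation}\label{Pup}
P(t,\pm t)\le s(1\pm\sigma V\kappa^2)\sin^2t+3\zeta u .
\end{equation}

\noindent\textbf{The gain and the bit errors.} Suppose that neither participant tests. We have $\kappa^2\ge1-\gamma$ and $\kappa^2\sin^2\Delta\ge\Delta^2\cos^{2m}\Delta\ge\Delta^2(1-\gamma)$. Average the lower bound in \eqref{nu} over the four pairs of signs and include the corrections above. For small $\tau$, each message $(\sigma,c)$ then has probability at least $(1-2\zeta)u$.

The raw bits differ at the angles $(\alpha\Delta,-\sigma\alpha\Delta)$. By \eqref{Pup}, the message occurs together with a bit error with probability at most $(1-V+4\zeta)u/2$. The bit error rate is thus at most
\[
\frac{1-V+4\zeta}{2(1-2\zeta)}\le e_Z .
\]

\noindent\textbf{The score.} From \eqref{fejer} we have $0\le J\le1$, $\langle J\rangle=1/D$ and $J(t)\sin^2t\le4/D^2$. Hence $\langle J^2\rangle\le1/D$ and $\langle J^2\sin^2t\rangle\le4/D^3$. By \eqref{Pup},
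\[
P(0,0)\le3\zeta u,\qquad P(t,t)+P(t,-t)\le2s\sin^2t+6\zeta u .
\]
The visibility has cancelled from these bounds. For small $\tau$, the right side of \eqref{score3} is at most
\[
12\zeta u+7\Delta^4D^5\Big(\frac{8s}{D^3}+\frac{6\zeta u}D\Big)+\delta^2=(68\zeta+42\zeta^3)\,u+\delta^2\le70\zeta\,(1-2\zeta)\,u .
\]

We can now apply \eqref{rate} with $e_X=70\zeta$ and $G=2(m-1)p^2(1-2\zeta)u\ge p^2mu$. Dividing by $k=mL$ and using \eqref{zeta} and \eqref{u}, the rate per pulse is at least
\begin{equation}\label{final}
\frac{p^2r_0\,u}{L}\;\ge\;\frac{p^2r_0\,\zeta y^2}{432\,L}\cdot\frac{\tau}{\lceil\ln(1/\tau)\rceil}.
\end{equation}
This completes the proof of Theorem~\ref{thm3}. \qed

\section{Comparisons}\label{sec4}

Table~\ref{tab} compares the protocols by the operations of the participants, the operations of TP, the security statement, and the dependence on loss. The optical rates are counted per pulse sent to each participant, with TP at the midpoint.

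\begin{table}[ht]
\centering
\caption{\label{tab}Comparison of MSQKD protocols. The entries $O(\eta)$ follow from photon survival alone.}
\resizebox{\textwidth}{!}{%
\begin{tabular}{lllll}
\hline\hline
Protocol & Participants & TP & Security statement & Rate under loss\\
\hline
Krawec \cite{Krawec} & measure--resend, reflect & Bell source and measurement & asymptotic & $O(\eta)$\\
Tsai and Yang \cite{Tsai} & measure, Hadamard & Bell source & asymptotic & $O(\eta)$\\
Chen et al.\ \cite{Chen} & measure--resend, reflect & $\ket+$, $X$ measurement & restricted attacks & $O(\eta)$\\
Guskind and Krawec \cite{GK} & measure--resend, reflect & Bell source and measurement & asymptotic & $O(\eta)$\\
Massa et al.\ \cite{Massa} & detect, reflect & single photon, beam splitter & finite key, collective, $\le2$ photons & $O(\eta)$\\
Younes et al.\ \cite{YZG} & measure--resend, Hadamard & $\ket+$, $X$ measurement & ideal channels & $O(\eta)$\\
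\hline
Protocol I & measure--resend, reflect & $\ket+$, $X$ measurement & finite key, coherent, qubits & lossless setting\\
Protocol II & measure--resend, reflect & laser, beam splitter & finite key, coherent, one mode & $\Theta(\sqrt\eta)$\\
Protocol III & detect, reflect & laser, interferometer & finite key, coherent, any signal & $\Omega(\sqrt\eta/\ln(1/\eta))$\\
\hline\hline
\end{tabular}}
\end{table}

On lossless channels, Protocol I has asymptotic qubit efficiency $1$. The reported value in \cite{YZG} is $1/8$, although its authors note that biased choices would raise it. The protocol of \cite{GK} gives one bit for every two qubits. The value $1$ is optimal on this ring with a TP who sends only $\ket+$. Alice could prepare that state herself if she were fully quantum, so her only useful quantum channel is one outgoing qubit, whose secret-key capacity is one bit.

On lossy channels, each pulse crosses a link twice. We therefore compare with \emph{two} uses of a direct link, which allow at most $-2\log_2(1-\eta)\approx2.89\,\eta$ secret bits, even to fully quantum parties \cite{PLOB}. With $\tau=\sqrt\eta$, the rate $\sqrt\eta/300$ of Protocol II is larger for all $\eta\le10^{-6}$, as long as the noise conditions of Theorem~\ref{thm2} hold. The value $\eta=10^{-6}$ corresponds to $300$\,km of fiber at $0.2$\,dB/km, and the dark-count condition there is $d\le10^{-8}$. For both optical protocols, the ratio of the rate to the repeaterless bound diverges as $\eta\to0$.

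In the other direction, the key rate of a pure-loss network is at most the sum of $-\log_2(1-\tau_e)$ over the channel uses $e$ that cross any cut between the users, where $\tau_e$ is the transmittance \cite{Pirandola}. The cut around Alice gives $-2\log_2(1-\sqrt\eta)=O(\sqrt\eta)$. This applies even with fully quantum participants and an honest TP. Protocol II thus has the optimal order, and Protocol III has the optimal exponent.

These results have practical limitations. Protocol II assumes single-mode signals and ideal measurement and resending of photon numbers, which is demanding. Protocol III needs neither, but we have not optimized the constant in \eqref{final}, and it is very small: of order $10^{-13}$ for ideal devices and $\zeta=1/400$. Theorem~\ref{thm3} is therefore a result on scaling, and it does not give an advantage at present-day distances. It also assumes that absorption returns exact vacuum and that \eqref{det} holds for every mode the mirror reflects. Both optical protocols use bright outgoing pulses, so their advantage is per channel use and not per emitted photon. Any background light they cause must fit within $d$. Finally, all three protocols wait for TP's message between rounds, which limits the rate per second.

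\section{Conclusion}\label{sec5}

Restricting both users to classical operations does not change the best order of the key rate through one untrusted station. Participants who measure and resend or reflect attain $\Theta(\sqrt\eta)$, whereas earlier MSQKD protocols are limited to $O(\eta)$. Participants with only a mirror and a threshold detector attain the same order up to one logarithm. On lossless qubit channels, a TP limited to the $X$ basis supports the BB84 rate with no Hadamard operation. Each result holds against coherent attacks with a finite number of rounds. It remains open whether the logarithm is necessary for participants without a source, and whether they can exceed the repeaterless bound at moderate loss.

\end{document}
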